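# Metric spaces without a universal line have Ω(n^{3/4}) lines

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(V,d)$ be a metric space with $n\ge2$ points. Three points are *collinear* if one of their triangle inequalities is an equality. For $p\ne q$, the *line* $\overline{pq}$ is the set of points collinear with $p$ and $q$. A line is *universal* if it equals $V$.

Chen and Chvátal [2] conjectured that a space with no universal line has at least $n$ lines, and proved the bound $\log_2 n$. Chiniforooshan and Chvátal [3] proved $\Omega(n^{2/7})$ for graph metrics. Aboulker, Chen, Huzhang, Kapadia and Supko [1] proved $\Omega(n^{1/2})$ in general and $\Omega(n^{4/7})$ for graph metrics. To my knowledge, the best previous bound in both settings is Huang's $\Omega(n^{2/3})$ [4]. We improve the exponent.

**Theorem 1.** Every metric space with $n$ points and no universal line has $\Omega(n^{3/4})$ lines.

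Call a space *geodetic* if, for all $p,q$, the points between $p$ and $q$ lie on a single geodesic. Weighted graphs with unique shortest paths are examples.

**Theorem 2.** Every geodetic metric space with $n$ points and no universal line has $\Omega(n^{4/5})$ lines.

The conjectured linear bound remains open.

The main new ingredient is a rank argument, in the spirit of the linear-algebra proofs of Fisher's inequality. Assuming that there are few lines, we find $\Omega(n)$ disjoint short geodesics from which few lines branch off. To each we attach a linear combination of line indicators that is nonconstant on it. Taking differences along these geodesics gives a sparse matrix with nonzero diagonal, whose rank exceeds the number of lines by at most one.

Throughout, $V$ has no universal line and $m$ is its number of lines. We may assume that $n$ is large and $m\le n^{4/5}$. All implied constants are absolute.

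## 2. Preliminaries

Write $[x_0x_1\dots x_k]$ if $d(x_0,x_k)=\sum_i d(x_{i-1},x_i)$, with repetitions allowed. This relation is preserved by reversal, by deleting terms, and by inserting $z$ between $x_{i-1}$ and $x_i$ when $[x_{i-1}zx_i]$.

Put $I(p,q)=\{z:[pzq]\}$. Its points other than $p,q$ are *interior*. Distinct points with no interior point are *neighbours*. A point $z$ is *behind* $(p,q)$ if $[zpq]$, and *ahead of* $(p,q)$ if $[pqz]$.

### Orders

For $y\in V$, define a partial order by $q\le_y r$ if $[yqr]$. The order interval from $q$ to $r$ is then $I(q,r)$. For $q\neq y$, let $F_y(q)$ be the set of neighbours of $y$ in $I(y,q)$, called the *first steps* from $y$ to $q$. This set is nonempty and increases with $q$. We use the following observation constantly.

**(P1)** Let $r\in\overline{yq}\setminus\{y\}$. If $q$ and $r$ share a first step from $y$, they are comparable in $\le_y$. Otherwise $[qyr]$.

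For $x\ne y$, the neighbours of $x$ on $\overline{xy}$ are exactly its lower and upper covers in $\le_y$. Call $x$ *regular for $y$* if it has exactly one of each, and *singular for $y$* otherwise.

### Cut points and blocks

A *cut point* of $(p,q)$ is a point of $I(p,q)$ that is $\le_p$-comparable with all of $I(p,q)$. This notion is symmetric in $p,q$, and both ends are cut points. The pair $\{p,q\}$ is a *block* if it has interior points but no interior cut point. Two successive cut points of any pair are neighbours or form a block. Each end of a block has at least two first steps to the other end.

For a line $M$, an *$M$-pair* is a pair $\{p,c\}$ with $I(p,c)\subseteq M\subseteq\overline{pc}$. An *$M$-block* is an $M$-pair that is a block. The definitions give the following.

**(P2)** Let $M=\overline{sz}$, and let $p\ne c$ be cut points of $(s,z)$ with $[spcz]$. Then $\{p,c\}$ is an $M$-pair. A point of $M$ behind $(p,c)$ lies in $I(s,p)$ or is behind $(s,z)$. A point $b\in M$ ahead of $(p,c)$ satisfies $[spcb]$.

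We use Huang's classification of pairs generating the same line [4, Facts 4, 8 and 9], applied to the subspace $M$.

**Classification.** Two distinct $M$-pairs can be labelled $\{a,b\}$ and $\{p,q\}$ so that one of the following holds.

- *Nested:* $[apqb]$.
- *Consecutive:* $[abpq]$.
- *Interlaced:* $[apbq]$, with four distinct points.
- *Red:* neither pair has an interior point.
- *Purple:* $I(a,b)=I(p,q)=M$.

**(P3)** In the interlaced case, $p$ is a cut point of $(a,b)$. By symmetry, neither pair is a block.

Indeed, let $z\in I(a,b)\subseteq\overline{pq}$. If $[zpq]$ then $[zpb]$, and if $[pzq]$ then $[apz]$. If $[pqz]$, then $q\in I(b,z)\subseteq I(a,b)$, which is false.

### Legs

Partition $V\setminus\{y\}$ into *$y$-legs* according to the pair $(\overline{yq},F_y(q))$. By (P1), each leg is a chain in $\le_y$. A leg is *simple* if it has just one first step.

Let $J\subseteq V\setminus\{y\}$ be order-convex in $\le_y$. A point $x\in J$ is *inner in $J$* if it has a lower cover and an upper cover that both lie in $J$ and in the leg of $x$.

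**Lemma 1.**

(a) Inner points are regular for $y$.

(b) If $J$ meets $\ell$ legs, at most $4\ell$ points of $J$ are not inner.

(c) If the points $q\in J$ have a common first step and give $\ell$ lines $\overline{yq}$, at most $2\ell$ of them have more than one upper cover.

*Proof.* Suppose $x'$ covers $x$ and $\overline{yx'}=\overline{yx}$. By (P1), every upper cover of $x$ is comparable with $x'$, hence equal to it. Likewise, a lower cover in the leg of $x$ is its only lower cover. This proves (a).

Partition $J$ into classes, by leg in (b) and by line in (c). The classes are chains. A *gap* is a pair $x<x'$ of successive members of a class such that $x'$ does not cover $x$. It suffices to show that there are at most $\ell$ gaps. Note that
$$y<_y q\le_y r\le_y q'\quad\Longrightarrow\quad\overline{yr}\subseteq\overline{yq}\cup\overline{yq'}.\tag{1}$$

Given a gap, choose an upper cover $z$ of $x$ with $z<x'$. Then $z\in J$. Any $w\in J$ with $w<z$ lies on $\overline{yx'}=\overline{yx}$ and shares a first step with $x$, so $w\le x$. Thus $z$ determines $x$.

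If such a $w$ were in the class of $z$, applying (1) to $w\le x\le z$ and to $x\le z\le x'$ would put $z$ in the class of $x$. This is false, so $z$ is the least member of its class. Hence there are at most $\ell$ gaps. ∎

## 3. Counting blocks and legs

**Lemma 2.** For every line $M$ there are $O(\sqrt m)$ $M$-blocks.

*Proof.* We treat two kinds of blocks.

*Blocks whose interval is $M$.* Suppose there are $k$ of these. They are disjoint pairs $\{z,z^*\}$, all of length $\Delta=\operatorname{diam}M$. Let $Z$ be their union, so that $d(x,z^*)=\Delta-d(x,z)$ for $x,z\in Z$.

Take $x,y\in Z$ from different blocks and put $L=\overline{xy}$. For $z\in Z$, the relation $[xyz]$ is equivalent to $[z^*xy]$. If $z$ is interior to $(x,y)$, then $z^*$ is therefore neither behind nor ahead of $(x,y)$. Also $d(x,z^*)+d(z^*,y)=2\Delta-d(x,y)>d(x,y)$. Hence
$$S(L)=\{z\in Z\cap L:z^*\notin L\}$$
is exactly the set of points of $Z$ interior to $(x,y)$.

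If $S(L)\ne\emptyset$, no other such pair generates $L$. A common interior point excludes the consecutive and red cases. The point $x^*\in L\setminus I(x,y)$ excludes the purple case. In the nested and interlaced cases, an end of one pair would be interior to the other, contradicting the description of $S(L)$.

If $S(\overline{xy})=S(\overline{x^*y})=\emptyset$, then $\overline{xy}\cap Z=\{x,y,x^*,y^*\}$, because the points of $Z$ ahead of $(x,y)$ lie in $I(y,x^*)$.

So every two blocks give a line from which they can be recovered. Thus $\binom k2\le m$.

*The other blocks.* Any two of these are nested or consecutive. Under inclusion of intervals they form a forest, in which at least half of the nodes have at most one child. For each such node $\beta$ choose an interior point $a_\beta$, as follows.

If $\beta$ has no child, the choice is arbitrary. If it has a child $\beta'$, take an end $e$ of $\beta'$ interior to $\beta$, and choose $a_\beta\in I(\beta)$ incomparable with $e$. Then $a_\beta\notin I(\beta')$. Moreover $a_\beta$ is incomparable with every interior point $z$ of $\beta'$. Indeed, an end of $\beta'$ lies in $I(a_\beta,z)$, so comparability with $z$ would imply comparability with $e$.

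Say that a line *splits* one of these blocks if it contains some but not all of its interior points. For distinct $u,v\in M$ and a block $\beta=\{p,c\}$ we have two facts.

1. If neither $u$ nor $v$ is interior to $\beta$, then $\overline{uv}$ does not split $\beta$. For $z\in I(p,c)$, the slack in each triangle inequality for $u,v,z$ is an affine function of $d(p,z)$, nonnegative at both ends. If it vanishes at one interior point, it vanishes at all of them.
2. If $u\notin I(\beta)$ and $v,v'$ are incomparable interior points of $\beta$, then $v'\notin\overline{uv}$, by (P1). In particular, $\overline{uv}$ splits $\beta$.

Consider $\overline{a_\beta a_\gamma}$. If $\beta,\gamma$ are consecutive, they are exactly the minimal blocks that it splits. If $\gamma$ is nested in $\beta$, then $\gamma$ is the only minimal block that it splits. For fixed $\gamma$, different ancestors $\beta$ give different lines, by fact 2 applied to the smaller ancestor. So all these lines are distinct, and there are $O(\sqrt m)$ chosen blocks. ∎

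Let $\varphi(y)$ be the number of pairs $(M,\beta)$ in which $\beta$ is an $M$-block with end $y$. Put
$$T_y=\{q\ne y:|F_y(q)|\ge2\}.$$
For $q\in T_y$, let $c$ be the first cut point of $(y,q)$ after $y$. Then $\{y,c\}$ is a $\overline{yq}$-block and $F_y(c)=F_y(q)$. Together with Lemma 1, this gives:

**(P4)** $T_y$ is an up-set of $\le_y$ consisting of at most $\varphi(y)$ legs. At most $4\varphi(y)$ of its points are singular for $y$.

Let $y'$ be a neighbour of $y$. A point $x\ne y$ is an *exit* for $(y,y')$ if $[y'yx]$ holds but $[y'yb]$ fails for some upper cover $b$ of $x$ in $\le_y$. We call $b$ a *witness*. Let $\psi(y)$ be the maximum, over $y'$, of the number of exits $x$ for which $I(y,x)$ is not a chain.

**Lemma 3.** For $i=1,2$, let $x_i$ be an exit for $(y_i,y_i')$, with $\overline{y_1x_1}=\overline{y_2x_2}$. Suppose $p\ne c$ are cut points of both pairs, with $[y_ipcx_i]$. Then $y_1=y_2$. If also $y_1'=y_2'$, then $x_1=x_2$.

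*Proof.* Let $b_i$ be witnesses. By (P2) and symmetry we may assume $[y_1y_2p]$. Suppose $y_1\ne y_2$.

The point $y_2'$ is behind $(p,c)$. If it is behind $(y_1,x_1)$, then $[y_2'y_1y_2]$, which forces $y_2'=y_1$. So (P2) gives $y_2'\in I(y_1,p)$ in any case, and hence $[y_1y_2'y_2p]$. It also gives $[y_1pcb_2]$. Therefore $[y_2'y_2b_2]$, a contradiction.

For the second claim, write $y=y_i$ and $y'=y_i'$. By (P1), $x_1$ and $x_2$ are comparable in $\le_y$. If $x_1<x_2$, then $b_1$ is also comparable with $x_2$, so $b_1\le x_2$. This gives $[y'yb_1]$, a contradiction. ∎

**Lemma 4.** We have $\sum_y(\varphi(y)+\psi(y))=O(m^{3/2})$. The total number of legs, over all $y$, is $O(mn)$.

*Proof.* The bound for $\varphi$ follows from Lemma 2. For $\psi$, fix a maximizing $y'$ for each $y$. Map each counted pair $(y,x)$ to its line $M$ together with an oriented $M$-block formed by successive cut points of $(y,x)$. This map is injective by Lemma 3, so Lemma 2 applies.

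By (P4) there are $O(m^{3/2})$ non-simple legs. Let $H_M$ be the graph of $M$-pairs of neighbours. A simple $y$-leg with line $M$ and first step $a$ is determined by the oriented edge $ya$ of $H_M$. It remains to show that $H_M$ has $O(n)$ edges.

Any two $H_M$-neighbours $a,a'$ of $y$ satisfy $[aya']$. So no three of them are collinear, and their pairs generate distinct lines, as in [1, 3]. Thus $H_M$ has maximum degree $O(\sqrt m)$.

Let $Z$ be its set of vertices of degree at least three. At most $2n$ edges have an end outside $Z$, so assume $Z\neq\emptyset$. For distinct $x,o\in Z$, the point $o$ has three neighbours on $\overline{xo}$, so it is singular for $x$. By (P4) and averaging, some $o\in Z$ belongs to $T_x$ for only $O(m^{3/2}/|Z|)$ points $x\in Z$.

In every edge of $H_M$, one end is a first step from the other end to $o$. So $Z$ spans at most $|Z|+O(m^2/|Z|)$ edges. It also spans $O(|Z|\sqrt m)$ edges. The smaller bound is $O(n+m^{5/4})=O(n)$. ∎

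## 4. Many light windows

A *window* with *frame* $(u,v)$ is a sequence $W=(w_{-3},\dots,w_3)$ of seven successive cut points of $(u,v)$ in which successive points are neighbours. We identify a window with its reverse when counting. Define two sets.

- $\mathcal A(W)$ is the set of lines $\overline{pq}\not\supseteq W$ such that some point of $W$ is a cut point of $(p,q)$, possibly an end.
- $\mathcal B(W)$ is the set of pairs $(y,x)$ with the following property. For some three successive points $y',y,y''$ of $W$, in either direction, $x$ is an exit for $(y,y')$, the interval $I(y,x)$ is a chain containing $y''$, and $x$ is not a cut point of the frame.

The bound on $\mathcal A$ below is a variant of the long-geodesic lemma of [1], an idea that goes back to [5].

**Lemma 5.** For a fixed frame, $\sum_W(|\mathcal A(W)|+|\mathcal B(W)|)=O(m)$.

*Proof.* Let $M=\overline{pq}$, and let $s$ be a cut point of both $(p,q)$ and the frame. Let $s'\in M$ and $r\in I(s,s')$ be cut points of the frame. After possibly exchanging $p$ and $q$, we have $[pss'q]$ or $[psqs']$. In the first case $r\in I(p,q)$. In the second, $q\in I(s,s')$ is comparable with $r$, so $r\in I(s,q)\cup I(q,s')$. In both cases $r\in M$.

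Thus the frame's cut points on $M$ form an unbroken run, and $M\in\mathcal A(W)$ for at most 12 windows.

For $\mathcal B$, fix a direction along the frame. It suffices to show that a line $M$ comes from at most one pair $(y,x)$ in this direction. Take two such pairs $(y_1,x_1),(y_2,x_2)$. If $y_1=y_2$, Lemma 3 with $(p,c)=(y_1,y_1'')$ gives $x_1=x_2$.

Suppose $y_1$ precedes $y_2$. By (P1) at $y_2$, the point $y_1$ is behind $(y_2,x_2)$, so $I(y_1,y_2)\subseteq M$. By (P1) at $y_1$, every point of $I(y_1,y_2)$ is $\le_{y_1}$-comparable with $x_1$. Since $x_1$ is not a cut point of the frame, it follows that $x_1>y_2$.

The point $y_2''\in M$ is also comparable with $x_1$, and it covers $y_2$, so $[y_1y_2y_2''x_1]$. Both intervals $I(y_i,x_i)$ are chains. Lemma 3 with $(p,c)=(y_2,y_2'')$ now gives $y_1=y_2$, a contradiction. ∎

For a sufficiently large absolute constant $K$, put
$$R=K(1+m^{3/2}/n).$$
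A window, with its frame, is *light* if $|\mathcal A(W)|,|\mathcal B(W)|\le R$ and $\varphi(y),\psi(y)\le R$ for all $y\in W$.

**Lemma 6.** There are at least $n/700$ pairwise disjoint light windows.

*Proof.* Take a maximal disjoint family of light windows, and suppose it is smaller. Let $B$ consist of its points and all points with $\varphi>R$ or $\psi>R$. By Lemma 4, $|B|\le n/50$ if $K$ is large.

Let $h$ be the largest number of windows that avoid $B$ and have a common frame. We show that $h=\Omega(n/\sqrt m)$, with a constant independent of $K$. By Lemma 5, one of these windows then has $|\mathcal A|+|\mathcal B|=O(m^{3/2}/n)$. For large $K$ it is light, contradicting maximality.

Call $(y,x)$ *smooth* if $x$ is the middle of seven successive members of a $y$-leg, all outside $B$ and all inner in $V\setminus\{y\}$. These seven points form a path of neighbours, and each has exactly two neighbours on $\overline{yx}$. If there are $\ell_y$ $y$-legs, Lemma 1 shows that at most $7(4\ell_y+|B|)$ pairs $(y,x)$ are not smooth.

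Let $G_M$ be the graph of pairs that generate $M$ and are smooth in both orders, and let $k_M$ be its number of edges. By Lemma 4,
$$\sum_M k_M\ge\binom n2-7n|B|-O(mn)\ge n^2/3.\tag{2}$$

Call a triple $\{u,t,v\}$ *good* if $t$ is an interior cut point of $(u,v)$ and one of the following holds:

- $t$ is the middle of a window with frame $(u,v)$ that avoids $B$;
- $t$ is among the first three or last three cut points of $(u,v)$.

Put $H=h+6$. There are at most $n^2H$ good triples.

**Claim 1.** If $t$ is an end of an edge of $G_M$, and $t$ is an interior cut point of a pair $(u,v)$ with $I(u,v)\subseteq M$, then $\{u,t,v\}$ is good.

An interior cut point with only two neighbours in $M$ has them as its unique lower and upper covers in $I(u,v)$. They are therefore cut points too. Apply this along the seven-point path around $t$, stopping if $u$ or $v$ is reached. This proves Claim 1.

The $G_M$-neighbours of a point $y$ lie in at most two $y$-legs, because these legs are simple and $y$ has only two neighbours in $M$. If $v$ is the last $G_M$-neighbour in such a leg, the earlier ones are cut points of $(y,v)$ by (P1). By Claim 1, $G_M$ has maximum degree at most $2H$.

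**Claim 2.** If $xy$ and $pq$ are disjoint edges of $G_M$ with $d(p,q)\ge d(x,y)$, then $\{x,y,z\}$ is good for some $z\in\{p,q\}$.

Smoothness excludes the red and purple cases. In the interlaced case use (P3) and Claim 1. Otherwise, relabel so that $[xypq]$ or $[pxyq]$, and take $z=p$ or $z=q$ respectively. Then $[xyz]$ and $I(x,z)\subseteq M$. By Claim 1, it suffices to show that $y$ is a cut point of $(x,z)$.

Let $x'$ be the unique upper cover of $x$ in $\le_y$. It lies in the leg of $x$, so (P1) gives $[x'yz]$, and hence $[x'xz]$. If $s\in I(x,z)$ were $\le_x$-incomparable with $y$, then $[sxy]$ with $s\ne x$. This would give $x'\in I(x,s)\subseteq I(x,z)$, a contradiction. This proves Claim 2.

List the edges of $G_M$ by nonincreasing length. Each edge preceding the $j$th edge $xy$ contains $x$, $y$, or a point $z$ with $\{x,y,z\}$ good. So there are at least $(j-1)/(2H)-2$ such points $z$. Summing, and using (2) and convexity,
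$$3n^2H+n^2\ge\frac1{2H}\sum_M\binom{k_M}2=\Omega\!\left(\frac{n^4}{mH}\right).$$
Thus $H=\Omega(n/\sqrt m)$. Since $n/\sqrt m\ge n^{3/5}$, the same bound holds for $h$. ∎

## 5. Discarding exceptional windows

Fix a family as in Lemma 6, with a frame and a direction for each window. If $y=w_i$ with $|i|\le2$, call $w_{i-1}$ and $w_{i+1}$ its *window neighbours*. For such $y$ we have:

**(P5)** The points $q\ne y$ for which neither window neighbour is behind $(y,q)$ give at most $2R$ lines $\overline{yq}$.

Indeed, either the line belongs to $\mathcal A(W)$, or both window neighbours are first steps and $q\in T_y$.

**Lemma 7.** After discarding $O(mR)$ windows, every remaining window has the following properties.

(a) $w_0$ has at least three neighbours.

(b) If $c$ is a neighbour of $w_0$ with $[w_2w_1w_0c]$, then $I(w_1,c)=\{w_1,w_0,c\}$.

(c) If $y=w_i$ with $|i|\le2$, and a line $M$ misses a window neighbour of $y$, then at most $2R+1$ simple $y$-legs have line $M$.

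*Proof.* (a) Suppose $x=w_0$ has only the neighbours $w_{\pm1}$. As no line is universal, we can choose $q\notin\overline{xw_1}$. Then $F_x(q)=\{w_{-1}\}$, and no point other than $x$ is behind $(x,q)$.

Consider all the chosen pairs $(x_i,q_i)$ that generate one line $M$. For $j\ne i$, the point $x_j$ is not behind $(x_i,q_i)$. Nor is it interior, since all points of $M\setminus\{x_j\}$ share a first step from $x_j$. Hence $[x_iq_ix_j]$.

The shared first steps also show that no three of the $x_j$ are collinear. For fixed $i$, the lines $\overline{x_ix_j}$ are therefore distinct, and only $x_i$ is behind $(x_i,x_j)$. By (P5), $M$ accounts for at most $2R+1$ windows. Discard them all.

(b) For each window violating (b), choose a violating $c$ and put $p=w_1$. The point $w_0$ is incomparable with all other interior points of $(p,c)$, so $\{p,c\}$ is a block.

Consider all the chosen blocks $\beta_i=\{p_i,c_i\}$ that generate one line $M$. None has interval $M$, because of $w_2$. So any two are equal, nested or consecutive.

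If $o\in M\setminus\{p_j\}$ is not interior to $\beta_j$, then $p_j$ is singular for $o$. Indeed, the first steps from $p_j$ to $c_j$ are all upper covers if $o$ is behind $(p_j,c_j)$, and all lower covers if $o$ is ahead.

Fix $i$, with window $W$. We count three kinds of indices $j\ne i$.

1. *$I(\beta_j)\subseteq I(\beta_i)$.* Let $o=w_2$ and $J=I(\beta_i)\setminus\{p_i,w_0,c_i\}$. This set is convex in $\le_o$. For $q\in J$, the line $\overline{oq}$ misses $w_0$ by (P1), so it belongs to $\mathcal A(W)$. Every simple leg meeting $J$ has first step $w_1$. Thus $J$ meets at most $2R$ legs. Since $p_j\in J\cup\{c_i\}$ is singular for $o$, Lemma 1 gives at most $8R+1$ such indices.

2. *The blocks are consecutive and $[p_ic_ip_j]$.* Then $p_j\in T_{p_i}$ is singular for $p_i$. By (P4) there are at most $4R$ such indices.

3. *$[c_ip_ip_jc_j]$.* Let $J=\{q:[c_ip_iq],\ I(c_i,q)\subseteq M\}$. This set is convex in $\le_{c_i}$ and contains $p_j$. For $q\in J$ we have $I(\beta_i)\subseteq\overline{c_iq}\subseteq M$, so $\beta_i$ is a $\overline{c_iq}$-block. Hence $J$ gives at most $\varphi(p_i)\le R$ lines. Since $p_j$ has at least two upper covers, Lemma 1(c) gives at most $2R$ such indices.

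Every pair of indices is of one of these kinds in one of its two orders. So $M$ accounts for $O(R)$ windows. Discard them all.

(c) Call $y$ a *centre* of $M$ if $y=w_i$ with $|i|\le2$ in a window of the original family, both its window neighbours lie outside $M$, and at least three simple $y$-legs have line $M$. For each line with at most $4R+1$ centres, discard the windows containing those centres.

Now take $y$ in a remaining window $W$, and $M$ as in (c). Let $q_1,\dots,q_k$ represent the simple $y$-legs with line $M$. We may assume $k\ge3$.

If $z\in M\setminus\{y\}$ and $z\notin T_y$, then (P1) gives $[zyq_i]$ for at least $k-1$ indices. These $q_i$ are incomparable in $\le_z$ and lie above $y$, so their lines $\overline{zq_i}$ are distinct.

If one window neighbour of $y$ is in $M$, take it as $z$. The other window neighbour lies above $y$ in $\le_z$. It is incomparable with these $q_i$, since it is not in $M$. So the $k-1$ lines miss it and belong to $\mathcal A(W)$, giving $k\le R+1$.

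Otherwise $y$ is a centre, and $M$ has more than $4R$ other centres. Each has three neighbours collinear with itself and $y$, so is singular for $y$. By (P4), some other centre $z$ is not in $T_y$. A window neighbour of $z$ behind $(z,q_i)$ would be behind $(y,q_i)$, and so would lie in $M$. Thus (P5) applies at $z$ and gives $k-1\le2R$. ∎

## 6. Moving the base point along a window

For $x\ne y$, the *view of $x$ from $y$* is the ordered pair consisting of its set of lower covers and its set of upper covers in $\le_y$.

**Lemma 8.** Let $y,y'$ be successive points among $w_{-2},\dots,w_2$ in a remaining window $W$. Let $X$ be the set of points $x\notin\{y,y'\}$ that are singular for at least one of $y,y'$ and have different views from them. Then $|X|=O(R^2)$. If $V$ is geodetic, then $|X|=O(R)$.

*Proof.* Put
$$U_y=T_y\cup\{q\ne y:y'\notin\overline{yq}\},$$
and define $U_{y'}$ symmetrically.

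The set $U_y$ is an up-set of $\le_y$. Indeed, suppose $y'\notin\overline{yq}$, $q\le_y r$ and $y'\in\overline{yr}$. Then $y'$ cannot be behind $(y,r)$, so it is an additional first step, and $r\in T_y$. Similarly, every witness of an exit for $(y,y')$ lies in $U_y$.

**Step 1.** We show that, up to exchanging $y$ and $y'$, each $x\in X$ is an exit for $(y,y')$ or is a point of $U_y$ singular for $y$.

Suppose not, and say $x$ is singular for $y$. Then $x\notin U_y$, so either $F_y(x)=\{y'\}$ or $[y'yx]$.

In the first case $I(y,x)=\{y\}\cup I(y',x)$, so the lower covers of $x$ agree in the two orders. The upper covers agree because $x$ is not an exit for $(y',y)$. This contradicts $x\in X$.

In the second case the upper covers agree because $x$ is not an exit for $(y,y')$. Every lower cover for $y$ is a lower cover for $y'$. So $x$ is singular for $y'$ too, and hence $x\notin U_{y'}$. Thus $F_{y'}(x)=\{y\}$, which is the first case with the roles exchanged.

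**Step 2: singular points.** The set $U_y$ contains at most $R$ non-simple legs. The lines of its simple legs miss $y'$ and belong to $\mathcal A(W)$. By Lemma 7(c), there are at most $R(2R+1)$ such legs. By Lemma 1, $U_y$ contains $O(R^2)$ points singular for $y$.

**Step 3: exits.** We first show that a chain of $\le_y$ contains at most $8R$ exits for $(y,y')$.

Let $a$ be a first step to the least exit in the chain, and put $J=\{q\in U_y:a\le_y q\}$. This up-set meets at most $2R$ legs, because each of its simple legs is determined by a line of $\mathcal A(W)$. Choose a witness $b\in J$ for each exit $x$ in the chain. These witnesses are distinct, since a point cannot cover two comparable points.

By (P1), $b$ is not in the leg of $x$, as $[y'yx]$ holds and $[y'yb]$ fails. An inner point has only one lower cover, which lies in its own leg. So $b$ is not inner in $J$, and Lemma 1 gives the bound $8R$.

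Let $y''$ be the other window neighbour of $y$. The exits $x$ fall into three groups.

- *$I(y,x)$ is not a chain.* There are at most $\psi(y)\le R$ of these.
- *$I(y,x)$ is a chain containing $y''$.* Either $(y,x)\in\mathcal B(W)$, or $x$ belongs to the chain of cut points of the frame on that side of $y$. This gives at most $9R$ exits.
- *$I(y,x)$ is a chain not containing $y''$.* Then $x$ and $y''$ are incomparable in $\le_{y'}$ and lie above $y$. So $\overline{y'x}$ misses $y''$ and belongs to $\mathcal A(W)$. By (P1), exits giving the same line $\overline{y'x}$ form a chain in $\le_{y'}$, and hence in $\le_y$. This gives at most $8R^2$ exits.

This proves $|X|=O(R^2)$.

**The geodetic case.** Every interval is now a chain, so $\le_y$ is the order of a rooted tree and $T_y=\emptyset$.

For each maximal point $q$ of $U_y$, choose a $\le_q$-maximal point $p$ with $[qyp]$. Then $\overline{pq}=I(p,q)$ is a chain containing $y$. It misses $y'$, since $y'\notin\overline{yq}$, so it belongs to $\mathcal A(W)$. The point $q$ is one of its two ends.

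Hence the forest $U_y$ has at most $2R$ leaves. It therefore has at most $4R$ singular points and at most $2R$ roots. Every exit is the parent of a root, so Step 1 gives $|X|=O(R)$. ∎

## 7. The rank argument

Let $\mathcal U\subseteq\mathbb R^V$ be spanned by the constant function $1$ and the indicator functions of all lines. Then $\dim\mathcal U\le m+1$.

**Lemma 9.** For each remaining window $W$, with $x=w_0$, there is $f_W\in\mathcal U$ such that:

(i) for $y\ne x$, the value $f_W(y)$ depends only on the view of $x$ from $y$, and is zero if $x$ is regular for $y$;

(ii) $f_W$ is not constant on $w_{-2},\dots,w_2$.

*Proof.* Let $\Gamma$ be the set of neighbours of $x$, and put
$$f=\sum_{a\in\Gamma}\mathbf 1_{\overline{xa}}-2.$$
For $y\ne x$, the number $f(y)+2$ counts the lower and upper covers of $x$ in $\le_y$. So $f$ satisfies (i). If $f(w_2)\ne f(x)$, take $f_W=f$.

Otherwise every $a\in\Gamma$ is a lower or upper cover of $x$ in $\le_{w_2}$. The only lower cover is $w_1$. So every $a\in\Gamma\setminus\{w_1\}$ satisfies $[w_2w_1xa]$, and Lemma 7(b) gives $I(w_1,a)=\{w_1,x,a\}$.

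Consequently, a point $y\ne x$ lies on $\overline{w_1a}$ exactly when one of $w_1,a$ is a lower cover of $x$ in $\le_y$ and the other is an upper cover. Take
$$f_W=\sum_{a\in\Gamma\setminus\{w_1\}}\mathbf 1_{\overline{w_1a}}-\mathbf 1_{\overline{w_1x}}.$$
Its value at $y\neq x$ depends only on the view. If $x$ is regular for $y$, this value is $1-1$ when $w_1$ is one of the two covers, and $0-0$ otherwise. This proves (i).

From $w_{-1}$, the only lower cover of $x$ is $w_{-1}$, and $w_1$ is an upper cover. So $f_W(w_{-1})=0$. By Lemma 7(a), $f_W(x)=|\Gamma|-2\ge1$. This proves (ii). ∎

**Proof of Theorems 1 and 2.** Let $N$ be the number of remaining windows. Put $S=R^2$ in general, and $S=R$ in the geodetic case.

In each remaining window $W$, choose successive points $y_W,y_W'$ among $w_{-2},\dots,w_2$ on which $f_W$ differs. Define an $N\times N$ matrix by
$$A_{W,W'}=f_W(y_{W'})-f_W(y'_{W'}).$$
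Its rows are images of members of $\mathcal U$ under one linear map, so its rank is at most $m+1$. Its diagonal entries are nonzero. The windows are disjoint, so Lemmas 8 and 9 show that every column has $O(S)$ nonzero entries.

Join distinct $W,W'$ when $A_{W,W'}$ or $A_{W',W}$ is nonzero. This graph has $O(NS)$ edges. By Turán's theorem it has an independent set of size $\Omega(N/S)$. The corresponding principal submatrix is diagonal and nonsingular. Hence $N=O(mS)$, and Lemmas 6 and 7 give
$$n/700\le N+O(mR)=O(mS).$$

In general this reads $n=O(m+m^4/n^2)$, so $m=\Omega(n^{3/4})$. In the geodetic case it reads $n=O(m+m^{5/2}/n)$, so $m=\Omega(n^{4/5})$. ∎
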